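\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fr}{Frob}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
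\newtheorem*{remarks}{Remarks}

\title{On diophantine stability for moduli of abelian varieties\\ with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$, and let $\ell$ be a prime. Following Mazur and Rubin \cite{MR18}, a variety $V/K$ is called \emph{$\ell$-diophantine-stable} if, for every $n\geq 1$ and every finite set $\Sigma$ of places of $K$, there are infinitely many cyclic extensions $L/K$ of degree $\ell^n$, split at $\Sigma$, such that $V(L)=V(K)$. Mazur and Rubin prove this for a set of primes $\ell$ of positive density when $V$ is a simple abelian variety or a curve of positive genus, provided that the geometric endomorphisms of $V$ (resp.\ of its Jacobian) are defined over $K$. In \cite[\S1.2]{MR18}, they raise the problem of understanding, for varieties of any dimension, which extensions of $K$ are generated by a point.

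Later work, for instance \cite{FN,Lim,VV}, also concerns abelian varieties and curves. The stability theorems come from upper bounds for Mordell--Weil ranks, so they require a non-constant map from $V$ to an abelian variety. Moduli spaces of abelian varieties have finitely many integral points by Faltings \cite{Fa}, but they usually admit no such map, even after passing to a finite \'etale cover. We study the following form of the stability problem for these spaces.

\begin{question}\label{qn}
Let $S$ be a finite set of finite places of $K$, and let $V$ be a moduli space over $K$ of polarized abelian varieties with level $\ell$ structure. Are there infinitely many cyclic extensions $L/K$ of degree $\ell^n$ over which $V$ acquires no new point with good reduction outside $S$?
\end{question}

We answer this positively when $K$ is totally imaginary and $\ell$ is large. The same fields $L$ work for all twisted forms of the level structure that are unramified outside $S$ and $\ell$.

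\begin{definition}
Let $L/K$ be a finite extension. An abelian variety $A/L$ is \emph{residually defined over $K$} (relative to $S$ and $\ell$) if it has good reduction outside the places above $S$, and if the semisimplification of $A[\ell]$ is the restriction to $G_L$ of an $\F_\ell[G_K]$-module unramified outside $S$ and $\ell$.
\end{definition}

\begin{theorem}\label{thmA}
Let $K$ be a totally imaginary number field, $S$ a finite set of finite places of $K$, and $g\geq1$. There is a constant $\ell_0=\ell_0(K,S,g)$ with the following property. Let $\ell>\ell_0$ be a prime, $n\geq1$ an integer, and $\Sigma$ a finite set of places disjoint from $S$. Then there are infinitely many cyclic extensions $L/K$ of degree $\ell^n$, split at $\Sigma$, such that:
\begin{itemize}
\item[$(\ast)$] every abelian variety of dimension $g$ over $L$ which is residually defined over $K$ is the base change of an abelian variety over $K$ with good reduction outside $S$.
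\end{itemize}
For an arbitrary number field $K$, the same holds if $(\ast)$ is restricted to principally polarized abelian varieties whose mod $\ell$ Galois image contains $\Sp_{2g}(\F_\ell)$.
\end{theorem}

For projective varieties, we obtain stability in the exact sense of Mazur and Rubin.

\begin{theorem}\label{thmB}
Let $X$ be a projective variety over a totally imaginary number field $K$, and let $x\in X(K)$. Let $\mathcal{A}\to X$ be a polarized abelian scheme whose classifying map has finite fibres. Let $X_\ell\to X$ be the finite \'etale cover parametrizing isomorphisms $\mathcal{A}_x[\ell]\simeq\mathcal{A}[\ell]$. Then $X_\ell$ is $\ell$-diophantine-stable for all but finitely many primes $\ell$.
\end{theorem}

This applies to projective Shimura varieties of Hodge type. It gives smooth projective stable varieties of positive dimension, with a rational point, all of whose finite \'etale covers have trivial Albanese variety (Corollary \ref{shimura}). We know of no earlier example of this kind.

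The construction can be iterated. This yields a case of the Shafarevich finiteness theorem over an infinite algebraic extension of $\Q$.

\begin{theorem}\label{thmC}
Let $K$ be totally imaginary, and let $S$, $g$ and $\ell>\ell_0$ be as in Theorem \ref{thmA}. There is an infinite tower $K=K_0\subset K_1\subset\cdots$ of cyclic extensions of degree $\ell$ such that every $K_m/K$ satisfies $(\ast)$. In particular, for any $\F_\ell[G_K]$-module $M$ unramified outside $S$ and $\ell$, there are only finitely many $g$-dimensional abelian schemes over the ring of $S$-integers of $\bigcup_mK_m$ whose generic fibre has $\ell$-torsion isomorphic to $M$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item The level structure is essential to the proof. We do not prove that the variety $X$ of Theorem \ref{thmB} is itself stable, because we have no control over the new mod $\ell$ representations of $G_L$. Without the condition on $A[\ell]$, property $(\ast)$ is false in general (see Section \ref{sect-ex}).
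\item Theorem \ref{thmC} contrasts with a result of Siksek and Visser \cite[Theorem 3]{SV}. Over the cyclotomic $\Z_2$-extension of $\Q$, infinitely many geometrically distinct elliptic curves have rational $2$-torsion $(\Z/2\Z)^2$ and good reduction outside $2$.
\end{enumerate}
\end{remarks}

The proof has two parts. In Section \ref{sect-selmer}, we choose $L$ so that $\Gal(L/K)$ acts trivially on the Selmer groups of the constituents of $\End(M)$, for all relevant modules $M$ at once. As in \cite{MR18}, we do so by changing local conditions at auxiliary primes. However, the ``silent'' primes of \emph{loc.\ cit.}\ are not available, since a Frobenius element always has fixed vectors in $\End(M)$. We use instead pairs of primes at which the modules are trivial, chosen by the pigeonhole method of Khare, Larsen and Ramakrishna \cite{KLR} (see also \cite{HR,FKP}).

In Section \ref{sect-descent}, we show that this first-order information forces $\Z_\ell$-valued representations of small dimension to descend to $K$. The tool is a variant of Minkowski's lemma for automorphisms of $\Z_\ell$-orders. The closest non-abelian result that we know is the stability of finite $\ell$-class field towers under suitable cyclic extensions, which is a step in Ozaki's work \cite{Oz}.

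\section{Galois modules of small dimension}\label{sect-modules}

\begin{notation}
Throughout, $\ell\geq5$. A \emph{module} is a finite-dimensional $\F_\ell$-vector space with a continuous Galois action. We write $\one$ for the trivial module, $W^*=\Hom(W,\mu_\ell)$, $h^0=\dim H^0$, and $\omega$ for the mod $\ell$ cyclotomic character. Dimensions are taken over $\F_\ell$. A local cohomology class is \emph{unramified} if its restriction to inertia vanishes. The Hodge--Tate weight of $\Q_\ell(1)$ is $1$, and reciprocity maps send uniformizers to arithmetic Frobenius elements.
\end{notation}

We will use the following theorem of Guralnick \cite[Theorem A]{Gu}: if a finite group has no non-trivial normal $\ell$-subgroup, then its faithful $\F_\ell$-representations of dimension at most $\ell-2$ are semisimple.

\begin{lemma}\label{small}
Let $G\subset\GL(M)$ act semisimply on an $\F_\ell$-vector space $M$ of dimension $d$.
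\begin{enumerate}[label=(\alph*),noitemsep]
\item If $d^2+d\leq\ell-2$, then $\End(M)$ is semisimple.
\item If $d\leq\ell-4$, then $H^1(G,M)=0$ and $G$ has no composition factor of order $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford's theorem, every subnormal subgroup $H$ of $G$ acts semisimply on $M$, so $H$ has no non-trivial normal $\ell$-subgroup. Guralnick's theorem, applied to $M\oplus\End(M)$ and to the extensions of $\one$ by $M$, gives (a) and the vanishing of $H^1(G,M)$. If some such $H$ had a quotient of order $\ell$, the sum of $M$ and a non-split extension of $\one$ by $\one$ would be a faithful non-semisimple representation of $H$ of dimension $d+2$.
\end{proof}

Let $k/\Q_\ell$ be a finite unramified extension. A $G_k$-module is \emph{crystalline with weights in $[a,b]$} if it is a subquotient of a stable lattice in a crystalline representation with Hodge--Tate weights in $[a,b]$. This property passes to sums and subquotients. If $M$ and $M'$ have weights in $[0,1]$, then $\Hom(M,M')$ has weights in $[-1,1]$. When no interval is specified, it is $[-1,1]$.

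For a crystalline module $W$, let $H^1_f(k,W)$ be the set of classes of crystalline extensions of $\one$ by $W$. Baer sums and push-outs are subquotients of direct sums, so $H^1_f(k,W)$ is a subgroup of $H^1(k,W)$, functorial in $W$. We recall what we need from Fontaine--Laffaille theory.

\begin{proposition}[{\cite{FL}; for (c), see \cite[\S4]{BK} or \cite[\S2.4.1]{CHT}}]\label{FL}
One can attach to each crystalline module $W$ non-negative integers $m_{-1},m_0,m_1$, with sum $\dim W$, such that:
\begin{enumerate}[label=(\alph*),noitemsep]
\item if $W=T/\ell T$ for a lattice $T$ in a crystalline representation with weights in $[-1,1]$, then $m_i$ is the multiplicity of the weight $i$;
\item $\det W$ agrees with $\omega^{m_1-m_{-1}}$ on inertia;
\item $\dim H^1_f(k,W)\leq h^0(k,W)+[k:\Q_\ell]\,m_1$.
\end{enumerate}
In particular, $H^1_f(k,\one)$ is the line of unramified classes.
\end{proposition}

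From now on, $K$ is a number field in which $\ell$ is unramified. For a $G_K$-module $W$ which is crystalline at every $v\mid\ell$, put $n_i(W)=\sum_{v\mid\ell}[K_v:\Q_\ell]\,m_i(W_{|G_{K_v}})$.

\begin{definition}
A simple $G_K$-module $W$ is \emph{balanced} if $3\dim W<\ell-1$, if $W$ is crystalline at every $v\mid\ell$, and if
\[n_1(W)=n_{-1}(W)\leq\sum_{v\mid\infty}h^0(K_v,W).\]
\end{definition}

The module $\one$ is balanced. When $K$ is totally imaginary, the inequality follows from the equality, since its right-hand side is then $\frac12[K:\Q]\dim W$.

\begin{lemma}\label{notdual}
If $W$ and $W'$ are balanced, then $W'\not\simeq W^*$.
\end{lemma}

\begin{proof}
Otherwise $\det W\cdot\det W'=\omega^{\dim W}$. For $v\mid\ell$, let $t_v$ and $t'_v$ be the values of $m_1-m_{-1}$ for $W$ and $W'$. By Proposition \ref{FL}(b), $t_v+t'_v\equiv\dim W\pmod{\ell-1}$. This is an equality, because $3\dim W<\ell-1$. Summing with the weights $[K_v:\Q_\ell]$ gives $0=[K:\Q]\dim W$, which is absurd.
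\end{proof}

Fix $n\geq1$ and a finite set $\WW\ni\one$ of pairwise non-isomorphic balanced modules. Let $\WW^*=\{W^*\mid W\in\WW\}$, and let $F$ be the compositum of $K(\mu_{\ell^n})$ and the splitting fields of the members of $\WW$. For $V\in\WW\cup\WW^*$, let $k_V$ be the finite field $\End_{G_K}(V)$. We identify $k_{W^*}$ with $k_W$ by transposition.

\begin{lemma}\label{cheb}
\leavevmode
\begin{enumerate}[label=(\alph*),noitemsep]
\item For $V\in\WW\cup\WW^*$ with $V\neq\one$, the restriction $H^1(K,V)\to H^1(F,V)$ is injective. For $V=\one$, the non-zero classes in its kernel are ramified above $\ell$ and nowhere else.
\item For each $V\in\WW\cup\WW^*$, let $H_V\subset H^1(K,V)$ be a finite $k_V$-subspace which injects into $H^1(F,V)$. Then the evaluation map $G_F\to\bigoplus_V\Hom_{k_V}(H_V,V)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F_1$ be the field $F$ for $n=1$, and $G=\Gal(F_1/K)$. This group is a subdirect product of its images in the groups $\GL(V)$. By Lemma \ref{small}(b), it has no composition factor of order $\ell$. The same lemma and inflation--restriction then give $H^1(G,V)=0$. Hence $H^1(\Gal(F/K),V)$ embeds in $\Hom_G(\Gal(F/F_1),V)$. The group $\Gal(F/F_1)$ is cyclic with trivial $G$-action. So the kernel of restriction vanishes if $V\neq\one$, and has dimension at most one if $V=\one$. If it is non-zero, then $n\geq2$ and it is spanned by a character of order $\ell$ of $\Gal(K(\mu_{\ell^2})/K)$.

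(b) The image is a submodule of a semisimple module. By Lemma \ref{notdual}, the modules $V$ are pairwise non-isomorphic. Hence every maximal submodule of the target is the kernel of evaluation at a non-zero class of some $H_V$. By assumption, no such kernel contains the image.
\end{proof}

\section{Cyclic extensions acting trivially on Selmer groups}\label{sect-selmer}

We keep the above notation. Let $S$ and $\Sigma$ be disjoint finite sets of places of $K$. Assume that $\Sigma$ contains the places above $\ell$ and $\infty$, and that the members of $\WW$ are unramified outside $S\cup\Sigma$. Let $L/K$ be a finite extension split above $\ell$, and let $W$ be crystalline above $\ell$. We write $\Sel(L,W)$ for the group of classes in $H^1(L,W)$ which lie in $H^1_f$ above $\ell$ and are unramified at all other finite places.

\begin{proposition}\label{field}
There is a cyclic extension $L/K$ of degree $\ell^n$ such that:
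\begin{enumerate}[label=(\alph*),noitemsep]
\item the places of $\Sigma$ split completely and those of $S$ are inert;
\item every ramified prime is totally ramified, and there are two ramified primes with distinct residue characteristics;
\item $\Gal(L/K)$ acts trivially on $\Sel(L,W)$ for every $W\in\WW$.
\end{enumerate}
\end{proposition}

An \emph{auxiliary prime} is a prime $q\notin S\cup\Sigma$ of $K$ which splits completely in $F$, together with a place of $\overline K$ above it. Fix an isomorphism $\mu_{\ell^n}\simeq\Z/\ell^n\Z$, and hence $\mu_\ell\simeq\F_\ell$. The power residue symbol is then a surjection $\epsilon_q:\OO_{K_q}^\times\to\Z/\ell^n\Z$. Choose a uniformizer $\varpi_q$ and a unit $u_q$ with $\epsilon_q(u_q)=1$. For $V\in\WW\cup\WW^*$ and $c\in H^1(K_q,V)=\Hom(K_q^\times,V)$, put
\[f_q(c)=c(\varpi_q),\qquad s_q(c)=c(u_q).\]
The class $c$ is unramified exactly when $s_q(c)=0$, and then $f_q(c)=c(\Fr_q)$. The cup product on $H^1(K_q,\F_\ell)$ is alternating and non-degenerate. So there is $\eta_q\in\F_\ell^\times$ such that the local pairing between $H^1(K_q,W)$ and $H^1(K_q,W^*)$ is
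\begin{equation}\label{pairing}
\langle c,c'\rangle_q=\eta_q\bigl(\langle f_q(c),s_q(c')\rangle-\langle s_q(c),f_q(c')\rangle\bigr).
\end{equation}

\begin{definition}
A character $\chi:G_K\to\Z/\ell^n\Z$ is \emph{admissible} if:
\begin{itemize}[noitemsep]
\item it is locally trivial at $\Sigma$, and unramified with $\chi(\Fr_v)=1$ at each $v\in S$;
\item its set $Q(\chi)$ of ramified primes is non-empty and consists of auxiliary primes;
\item it restricts to $\pm\epsilon_q$ on $\OO_{K_q}^\times$ for each $q\in Q(\chi)$.
\end{itemize}
Let $\bar\chi$ be its reduction modulo $\ell$. For $W\in\WW$, let $\Sel_\chi(W)\subset H^1(K,W)$ be the group of classes which lie in $H^1_f$ above $\ell$, lie in $\bar\chi\otimes W$ at each $q\in Q(\chi)$, and are unramified elsewhere. Let $\Sel_\chi(W^*)$ be the group defined by the orthogonal local conditions.
\end{definition}

These are finite $k_W$-vector spaces, and $\bar\chi\in\Sel_\chi(\one)$. At each finite place $v\nmid\ell$, the local condition has dimension $h^0(K_v,W)$. For $W\neq\one$, the Greenberg--Wiles formula \cite[Theorem 2.19]{DDT} and Proposition \ref{FL}(c) therefore give
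\begin{equation}\label{GW}
\dim\Sel_\chi(W)-\dim\Sel_\chi(W^*)\leq n_1(W)-\sum_{v\mid\infty}h^0(K_v,W)\leq0.
\end{equation}

We construct characters as follows. Let $\Omega\supset S\cup\Sigma$ be a finite set of places such that $\OO_{K,\Omega}$ is principal, and let $U=\OO_{K,\Omega}^\times$. The id\`ele class group of $K$ is the quotient by $U$ of $\prod_{v\in\Omega}K_v^\times\times\prod_{v\notin\Omega}\OO_{K_v}^\times$. Thus a finite order character of this product which vanishes on $U$ defines a character of $G_K$.

\begin{lemma}\label{start}
There is an admissible character $\chi$ with $\Sel_\chi(\one)=\F_\ell\bar\chi$.
\end{lemma}

\begin{proof}
Choose $\Omega$ as above. Let $C$ be the class group of $K$, and $r=\dim C/\ell C$. The valuations at the finite places of $\Omega$ map $U/U^\ell$ to a space of no larger dimension, with cokernel $C/\ell C$. So the kernel $U_0$ of this map has dimension at least $r$.

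Kummer theory and class field theory give a map $G_F\to\Hom(U,\Z/\ell^n\Z)\oplus C/\ell C$. Since $U$ has no $\ell$-torsion, Lemma \ref{cheb} shows that this map is surjective modulo $\ell$, hence surjective. By Chebotarev's theorem, there are auxiliary primes $q_1,\dots,q_r\notin\Omega$ which generate $C/\ell C$ and such that the $\epsilon_{q_i}$ mod $\ell$ are linearly independent on $U_0$. For the same reason, there is a further auxiliary prime $q_0\notin\Omega$ such that
\[\chi=\sum_{i=0}^r\epsilon_{q_i}+\sum_{v\in S}\mathrm{ord}_v\]
vanishes on $U$. This character is admissible.

Let $c\in\Sel_\chi(\one)$. After subtracting a multiple of $\bar\chi$, we have $s_{q_0}(c)=0$. The reciprocity law gives $\sum_{i\geq1}s_{q_i}(c)\epsilon_{q_i}(u)=0$ for every $u\in U_0$, so $c$ is everywhere unramified. At $q_i$ it is a multiple of the ramified character $\bar\chi$, so it vanishes there. The $q_i$ generate $C/\ell C$, hence $c=0$.
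\end{proof}

\begin{lemma}\label{step}
Let $\chi$ be admissible with $\Sel_\chi(\one)=\F_\ell\bar\chi$. There is an admissible character $\chi'$, ramified at two primes of distinct residue characteristics, such that $\Sel_{\chi'}(\one)=\F_\ell\bar\chi'$ and, for all $W\in\WW\setminus\{\one\}$,
\[\dim\Sel_{\chi'}(W)\leq\max\bigl(0,\dim\Sel_\chi(W)-1\bigr).\]
\end{lemma}

\begin{proof}
Choose $\Omega\supset S\cup\Sigma\cup Q(\chi)$ with $\OO_{K,\Omega}$ principal. By Lemma \ref{cheb}(a) and Chebotarev's theorem, we can enlarge $\Omega$ so that, for every $V\in\WW\cup\WW^*$:
\begin{equation}\label{sha}
\text{a class in $H^1(K,V)$ which is trivial at $\Omega$ and unramified elsewhere is zero.}
\end{equation}

For each $W\in\WW$, we choose $k_W$-linear maps $X_W:\Sel_\chi(W)\to W$ and $Y_W:\Sel_\chi(W^*)\to W^*$, and we let $W_0\subset W$ be the annihilator of the image of $Y_W$. For $W=\one$, take $X_\one(\bar\chi)=1$ and $Y_\one=0$. If $W\neq\one$ and $\Sel_\chi(W)\neq0$, then $\Sel_\chi(W^*)\neq0$ by \eqref{GW}, and we arrange that the image of $X_W$ is not contained in $W_0$. In the remaining case, take both maps to be zero.

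Call an auxiliary prime $q\notin\Omega$ \emph{adapted} if $f_q$ induces $X_W$ and $Y_W$ for every $W\in\WW$.

\medskip
\emph{Step 1: The type of an adapted prime.}

Let $q$ be adapted and $V\in\WW\cup\WW^*$. We use Poitou--Tate duality in the form of \cite[Theorem 2.3.4]{MR04}. Together with \eqref{sha}, it shows that $s_q$ maps the classes of $H^1(K,V)$ unramified outside $\Omega\cup\{q\}$ onto $V$. For $W\in\WW$, it also shows that $s_q$ maps onto $W_0$ the classes which satisfy the local conditions of $\Sel_\chi(W)$ away from $q$. So we can choose $k_V$-linear sections
\[c_q:V\to H^1(K,V)\]
of $s_q$, with values unramified outside $\Omega\cup\{q\}$, such that $c_q(W_0)$ satisfies these local conditions at $\Omega$.

The \emph{type} of $q$ consists of the following data:
\begin{itemize}[noitemsep]
\item the constant $\eta_q$ and the restriction of $\epsilon_q$ to $U$;
\item the localizations at $\Omega$ of all the maps $c_q$;
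\item the endomorphisms $D_W=f_q\circ c_q\in\End_{k_W}(W)$, for $W\in\WW$.
\end{itemize}
There are finitely many types. To each type we attach endomorphisms $B_W,B'_W$ of $W$. For $W\neq\one$, pick $t_W\in\F_\ell^\times$ such that $2D_W-t_W$ is invertible, which is possible since $\dim W<\ell-1$. Then put
\[B_W=B'_W=t_W-D_W\quad(W\neq\one),\qquad B_\one=D_\one+1,\quad B'_\one=D_\one-1.\]

\emph{Step 2: There are adapted primes $q_1,q_2$ of the same type, with distinct residue characteristics, such that $f_{q_1}\circ c_{q_2}=B_W$ and $f_{q_2}\circ c_{q_1}=B'_W$ on every $W\in\WW$.}

For an adapted prime $q$, define $\beta_W\in\End_{k_W}(W)$ by
\[\eta_q\langle\beta_Ww,w^*\rangle=\sum_{v\in\Omega}\langle c_q(w),c_q(w^*)\rangle_v\qquad(w\in W,\ w^*\in W^*).\]
It depends only on the type of $q$. Let $q'\neq q$ have the same type. The local pairings of $c_{q'}(w)$ with $c_q(w^*)$ sum to zero. By \eqref{pairing}, this reads
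\begin{equation}\label{recip}
\langle f_qc_{q'}(w),w^*\rangle=\langle w,f_{q'}c_q(w^*)\rangle-\langle\beta_Ww,w^*\rangle.
\end{equation}

We now build an infinite sequence of adapted primes with distinct residue characteristics. Suppose that a finite set $P$ of them has been chosen. The sums
\[H_V=\Sel_\chi(V)\oplus\bigoplus_{q\in P}c_q(V)\]
are direct, as one sees by applying the maps $s_q$. They inject into $H^1(F,V)$ by Lemma \ref{cheb}(a). Indeed, a class of $H_\one$ which is unramified at $P$ lies in $\Sel_\chi(\one)$, so it is unramified above $\ell$. By Lemma \ref{cheb}(b) and Chebotarev's theorem, we can choose the next adapted prime $q'$ so that, for all $q\in P$ and $W\in\WW$,
\[f_{q'}\circ c_q=B'_W\ \text{ on }W,\qquad f_{q'}\circ c_q=(B_W+\beta_W)^{t}\ \text{ on }W^*.\]
Here the right-hand sides are those attached to the type of the earlier prime $q$, and the exponent $t$ denotes the transpose.

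Two terms of the sequence have the same type. Let $q_1$ be the earlier one and $q_2$ the later one. They have the required properties by \eqref{recip}.

\medskip
\emph{Step 3: The character $\chi'$.}

Write $c_i$ for $c_{q_i}$. The character $\psi=\epsilon_{q_1}-\epsilon_{q_2}$ vanishes on $U$, so it defines a character of $G_K$ which is locally trivial at $\Omega$. Thus $\chi'=\chi+\psi$ is admissible, and it defines the same local conditions as $\chi$ at $\Omega$. By \eqref{sha}, we have $\bar\psi=c_1(1)-c_2(1)$ in $H^1(K,\one)$. Therefore
\[f_{q_1}(\bar\chi')=1+D_\one-B_\one=0,\qquad f_{q_2}(\bar\chi')=1+B'_\one-D_\one=0.\]
So the local condition for $\Sel_{\chi'}(W)$ at $q_i$ is the vanishing of $f_{q_i}$.

\medskip
\emph{Step 4: The new Selmer groups.}

Let $c\in\Sel_{\chi'}(W)$ and $w_i=s_{q_i}(c)$. Pairing $c$ with $\Sel_\chi(W^*)$ and using \eqref{pairing}, we find that $w_1+w_2\in W_0$. At $\Omega$, the class $c_1(w_1)+c_2(w_2)$ has the same localization as $c_1(w_1+w_2)$, so it satisfies the local conditions there. Hence
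\[z=c-c_1(w_1)-c_2(w_2)\in\Sel_\chi(W).\]
The conditions at $q_1$ and $q_2$ become
\[D_Ww_1+B_Ww_2+X_W(z)=0,\qquad B'_Ww_1+D_Ww_2+X_W(z)=0.\]

If $W=\one$, these equations give $w_1=-w_2=X_\one(z)$. So the linear map $c\mapsto z$ is injective, and $\Sel_{\chi'}(\one)=\F_\ell\bar\chi'$.

If $W\neq\one$, their difference is $(2D_W-t_W)(w_1-w_2)=0$. Thus $w_1=w_2=-t_W^{-1}X_W(z)$, and $c\mapsto z$ is again injective. Since $2w_1\in W_0$, its image lies in $X_W^{-1}(W_0)$. This is a proper subspace of $\Sel_\chi(W)$ unless $\Sel_\chi(W)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{field}]
Apply Lemma \ref{start}, and then apply Lemma \ref{step} repeatedly, at least once. We obtain an admissible $\chi$ with $\Sel_\chi(\one)=\F_\ell\bar\chi$ and $\Sel_\chi(W)=0$ for $W\neq\one$. The field $L$ cut out by $\chi$ satisfies (a) and (b).

Let $\sigma$ generate $\Gamma=\Gal(L/K)$, and suppose that $\sigma$ acts non-trivially on $\Sel(L,W)$. Since $\sigma-1$ is nilpotent, there is $b\in\Sel(L,W)$ such that $a=(\sigma-1)b$ is non-zero and fixed by $\Gamma$. Let $q\in Q(\chi)$, and let $\mathfrak q$ be the prime of $L$ above it. As $G_{K_q}$ acts trivially on $W$, the group $\Gamma$ acts trivially on the unramified classes of $H^1(L_{\mathfrak q},W)$. Hence $a$ is locally trivial at $\mathfrak q$.

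The obstruction to descending $a$ to $K$ lies in $H^2(\Gamma,W^{G_L})$. Since $G_K=G_LG_{K_q}$, we have $W^{G_L}=0$ unless $W=\one$. For $W=\one$, the obstruction can be computed in the local extension $L_{\mathfrak q}/K_q$, which also has group $\Gamma$, and it vanishes there. So $a$ is the restriction of some $a_0\in H^1(K,W)$.

At each $q\in Q(\chi)$, the class $a_0$ dies over $L_{\mathfrak q}$, so it lies in $\Hom(\Gamma,W)=\bar\chi\otimes W$. The extension $L/K$ is unramified at the other places and split above $\ell$. Therefore $a_0\in\Sel_\chi(W)$. This group restricts to zero over $L$, so $a=0$, a contradiction.
\end{proof}

\section{Descent of $\ell$-adic representations and of abelian varieties}\label{sect-descent}

We begin with the variant of Minkowski's lemma.

\begin{lemma}\label{mink}
Let $\mathcal E$ be a $\Z_\ell$-algebra which is free of finite rank. Let $E\subset\mathcal E$ be a subalgebra, and let $\rr$ be a two-sided ideal of $E$ with $\rr^d\subset\ell\mathcal E$. Let $s$ be an automorphism of $E$ of $\ell$-power order which preserves $\rr$. If $(s-1)^{\ell-1}E\subset\rr^{3d}$, then $s=1$.
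\end{lemma}

\begin{proof}
The hypotheses pass to powers of $s$, so suppose that $s$ has order $\ell$. Put $\Delta=s-1$, and let $m$ be the largest integer with $\Delta E\subset\ell^m\mathcal E$. For $x_1,\dots,x_{3d}\in\rr$, we have
\[\Delta(x_1\cdots x_{3d})=\sum_{j=1}^{3d}s(x_1\cdots x_{j-1})\,\Delta(x_j)\,x_{j+1}\cdots x_{3d}.\]
Since $\lfloor (j-1)/d\rfloor+\lfloor(3d-j)/d\rfloor\geq2$, every term lies in $\ell^{m+2}\mathcal E$. Hence $\Delta^\ell E\subset\ell^{m+2}\mathcal E$.

On the other hand, expanding $(1+\Delta)^\ell=1$ gives $\Delta^\ell=-\ell\Delta u$ with $u\in1+\Delta\Z[\Delta]$. In particular, $\Delta$ is nilpotent modulo $\ell$, so $u$ is invertible on $E$ and $\Delta^\ell E=\ell\Delta E$. Thus $\Delta E\subset\ell^{m+1}\mathcal E$, which contradicts the choice of $m$.
\end{proof}

\begin{proposition}\label{reps}
Let $\WW,S,\Sigma$ and $L$ be as in Proposition \ref{field}. Let $M$ be a $G_K$-module of dimension $d$, unramified outside $S\cup\Sigma$, such that $N=\End(M)$ is a direct sum of members of $\WW$. Assume that $\ell>9d^4$. Let $\rho:G_L\to\GL_d(\Z_\ell)$ be a continuous representation such that:
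\begin{enumerate}[label=(\alph*),noitemsep]
\item the semisimplification of $\rho$ mod $\ell$ is $M_{|G_L}$;
\item $\rho$ is crystalline with weights in $[0,1]$ at every place above $\ell$;
\item if $\rho$ ramifies at a place above $v\nmid\ell$, then either $v\in S$, or $v\in\Sigma$ and $h^0(K_v,N^*)=0$.
\end{enumerate}
Then $\rho$ extends to a representation $\rho_0:G_K\to\GL_d(\Z_\ell)$ which is unramified at every prime that ramifies in $L/K$.
\end{proposition}

\begin{proof}
Let $q$ be a prime which ramifies in $L$. Let $\tau\in G_K$ be an element of an inertia group at $q$ whose image generates $\Gamma=\Gal(L/K)$. Since $q\notin S\cup\Sigma$, the element $\tau$ acts trivially on $M$, and $\rho(\tau^{\ell^n})=1$.

\medskip
\emph{Step 1: The order generated by the conjugates of $\rho$.}

For $i\in\Z/\ell^n\Z$, put $\rho_i(\gamma)=\rho(\tau^i\gamma\tau^{-i})$. Each $\rho_i$ satisfies (a), (b) and (c). Let
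\[\tilde\rho=(\rho_i)_i:G_L\to\mathcal E=\prod_i\mathrm{M}_d(\Z_\ell),\]
and let $E$ be the $\Z_\ell$-span of $\tilde\rho(G_L)$. The cyclic shift of the factors induces an automorphism $s$ of $E$, of $\ell$-power order, such that $s(\tilde\rho(\gamma))=\tilde\rho(\tau\gamma\tau^{-1})$.

By (a), the action of $G_L$ on $M$ extends to a homomorphism $\pi:E\to\End(M)$, and $\pi\circ s=\pi$. Let $\rr=\ker\pi$. The $\F_\ell$-algebra $R=E/\rr$ is semisimple. The ideal $\rr$ kills the composition factors of every $\rho_i$ mod $\ell$, so $\rr^d\subset\ell\mathcal E$.

\medskip
\emph{Step 2: For $e=d^2+1$, the operator $(s-1)^e$ kills $J=\rr/(\rr^2+\ell E)$.}

Let $\delta:E\to N$ be a derivation, that is, a linear map with $\delta(xy)=\pi(x)\delta(y)+\delta(x)\pi(y)$. The formula
\[x\longmapsto\begin{pmatrix}\pi(x)&\delta(x)\\0&\pi(x)\end{pmatrix}\]
defines an $E$-module $M_\delta$, which is an extension of $M$ by $M$. Let $[\delta]\in H^1(L,N)$ be its class as an extension of $G_L$-modules. Then $[\delta\circ s]=\tau^{-1}[\delta]$. If $[\delta]=0$, then $\delta$ is inner, because $\tilde\rho(G_L)$ spans $E$. In that case $\delta$ vanishes on $\rr$.

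The $E$-module $M_\delta$ is a quotient of a power of $E$. So, as a $G_L$-module, it is a subquotient of a sum of copies of the $\rho_i$. We deduce the local behaviour of $[\delta]$ above a finite place $v$ of $K$.
\begin{itemize}
\item Let $v\mid\ell$. The extension of $\one$ by $N$ with class $[\delta]$ is a submodule of $\Hom(M,M_\delta)$. It is crystalline by (b), so $[\delta]$ lies in $H^1_f$.
\item Let $v\nmid\ell$ and $v\notin S$. If $\rho$ is unramified above $v$, then so is $[\delta]$. Otherwise, $v$ splits in $L$ and $h^0(K_v,N^*)=0$. By local duality and the local Euler characteristic formula, every class of $H^1(K_v,N)$ is then unramified.
\item Let $v\in S$, and let $w$ be the unique place above it. The quotient of $H^1(L_w,N)$ by the unramified classes has dimension $h^0(L_w,N^*)\leq d^2$. The $\ell$-group $\Gamma$ acts on it, so it is killed by $(\tau^{-1}-1)^{d^2}$.
\end{itemize}
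Thus $(\tau^{-1}-1)^{d^2}[\delta]\in\Sel(L,N)$. This group is a direct sum of groups $\Sel(L,W)$ with $W\in\WW$, so $\Gamma$ acts trivially on it. Hence $[\delta\circ(s-1)^e]=0$. It follows that every derivation $\delta$ vanishes on $(s-1)^e\rr$.

It remains to check that derivations separate the elements of $J$. By Wedderburn's principal theorem, $E/(\rr^2+\ell E)=R\oplus J$, where $R$ is a subalgebra and $J^2=0$. Any homomorphism of $R$-bimodules $J\to N$, extended by zero on $R$, is therefore a derivation. The algebra $R\otimes_{\F_\ell}R^{\mathrm{op}}$ is semisimple and acts faithfully on $N$. So $J$ embeds in a power of $N$ as a bimodule, which proves the claim.

\medskip
\emph{Step 3: Conclusion.}

We have $(s-1)(\ell E)\subset\ell\rr\subset\rr^2$, so $(s-1)^{e+1}$ kills $\rr/\rr^2$. For $j\geq1$, the module $\rr^j/\rr^{j+1}$ is a quotient of $(\rr/\rr^2)^{\otimes j}$, so it is killed by $(s-1)^{je+1}$. This also holds for $j=0$. Since
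\[\sum_{j=0}^{3d-1}(je+1)=3d+\frac{(d^2+1)(9d^2-3d)}{2}\leq9d^4\leq\ell-1,\]
Lemma \ref{mink} shows that $s=1$. In other words, $\rho(\tau\gamma\tau^{-1})=\rho(\gamma)$ for all $\gamma\in G_L$. The formula $\rho_0(\gamma\tau^i)=\rho(\gamma)$ then defines an extension of $\rho$ to $G_K$.

Let $q'$ be any prime which ramifies in $L$. As $\rho$ is unramified above $q'$, the image under $\rho_0$ of inertia at $q'$ is a finite $\ell$-group. It is trivial, because $\GL_d(\Q_\ell)$ has no element of order $\ell$ when $d<\ell-1$.
\end{proof}

\begin{proposition}\label{abvar}
Let $L/K$ be as in Proposition \ref{field}, and let $A/L$ be an abelian variety. Suppose that the action of $G_L$ on $T_\ell A$ extends to a representation $\rho_0$ of $G_K$ which is unramified at the primes that ramify in $L$. Then $A$ is the base change of an abelian variety $A_0/K$ with Tate module $\rho_0$, and every polarization of $A$ descends to $A_0$. If $A$ has good reduction outside a set of places of $K$, then so does $A_0$.
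\end{proposition}

\begin{proof}
Each $\gamma\in G_K$ induces a bijection $\gamma:T_\ell A\to T_\ell({}^\gamma A)$. The map $\varphi_\gamma=\gamma\circ\rho_0(\gamma)^{-1}$ is $G_L$-equivariant and depends only on the image of $\gamma$ in $\Gal(L/K)$. By Faltings' isogeny theorem \cite{Fa}, it lies in $\Hom_L(A,{}^\gamma A)\otimes\Z_\ell$.

Let $q$ be a prime which ramifies in $L$, and let $p$ be its residue characteristic. As $q$ is totally ramified, we may take $\gamma$ in an inertia group at $q$, so that $\rho_0(\gamma)=1$. By the N\'eron--Ogg--Shafarevich criterion, $A$ has good reduction above $q$. Since $\gamma$ acts trivially on the residue field, $A$ and ${}^\gamma A$ have the same special fibre $\bar A$, and every torsion point $P$ has the same reduction as $\gamma P$. So the injective specialization map
\[\Hom_L(A,{}^\gamma A)\otimes\Q_\ell\longrightarrow\End(\bar A)\otimes\Q_\ell\]
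sends $\varphi_\gamma$ to the identity. This map is defined over $\Q$, hence $\varphi_\gamma\in\Hom_L(A,{}^\gamma A)\otimes\Q$. As it specializes to the identity, $\varphi_\gamma$ induces an isomorphism of $r$-adic Tate modules for every prime $r\neq p$. A ramified prime of another residue characteristic gives the same conclusion for $r=p$. Thus $\varphi_\gamma$ is an isomorphism $A\to{}^\gamma A$.

The $\varphi_\gamma$ satisfy the cocycle condition, as one checks on Tate modules. Galois descent now gives $A_0$, with Tate module $\rho_0$. The group $G_K$ is generated by $G_L$ and inertia at $q$, and the latter acts trivially on $T_\ell A_0$ and $T_\ell A_0^\vee$. So polarizations descend. Finally, $A_0$ has good reduction at the primes which ramify in $L$. At the other primes, good reduction can be tested over $L$.
\end{proof}

\section{Stability: proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}\label{sect-proofs}

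We must show that the modules coming from abelian varieties are balanced, with a bound on $\ell$ that does not depend on $L$. For this we adapt the determinant argument of \cite{Fa}.

\begin{lemma}\label{balanced}
Fix $K$, $S$ and $g$. Fix a prime number $p$ which is unramified in $K$ and lies below no place of $S$. The following holds for all sufficiently large $\ell$.

Let $L/K$ be a finite extension, unramified above $S$ and split above $p$, $\ell$ and $\infty$. Let $A/L$ be an abelian variety of dimension $g$ with good reduction outside $S$. Let $M$ be a $G_K$-module unramified outside $S$ and $\ell$, on which $G_K$ and $G_L$ have the same image, and such that $M_{|G_L}\simeq A[\ell]^{\mathrm{ss}}$. Assume that $K$ is totally imaginary, or that $A$ is principally polarized with mod $\ell$ image containing $\Sp_{2g}(\F_\ell)$. Then $\End(M)$ is a direct sum of balanced modules.
\end{lemma}

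\begin{proof}
Take $\ell>9(2g)^4$, different from $p$, unramified in $K$ and below no place of $S$. Then $\End(M)$ is semisimple by Lemma \ref{small}(a). Let $W$ be a simple summand. As a $G_L$-module, it is a subquotient of $\End(T_\ell A)$. Since the places above $\ell$ split in $L$, it is crystalline at these places.

\medskip
\emph{Case 1: $K$ is totally imaginary.}

It is enough to show that $h=n_1(W)-n_{-1}(W)$ vanishes. Let $\nu=|\GL_{2g}(\Z/15\Z)|$. The abelian variety $A$ becomes semistable over $L(A[15])$ by \cite[Exp.\ IX, 4.7]{SGA7}. So the character $\theta=(\det W)^\nu$ of $G_K$ is unramified outside $\ell$. Apply the reciprocity law to $\theta$ and to the element $p\in K^\times$. By Proposition \ref{FL}(b), we get
\[\prod_{v\mid p}\theta(\Fr_v)=p^{\nu h}\quad\text{in }\F_\ell.\]

The places $v\mid p$ split in $L$. So the left-hand side is the reduction of $\alpha^\nu$ modulo a prime above $\ell$, where $\alpha$ is a product of at most $4g^2[K:\Q]$ factors. Each factor is a ratio of two Frobenius eigenvalues of a $g$-dimensional abelian variety over the residue field of some $v\mid p$. By Weil's theorem, $|\alpha|=1$, and $\alpha$ lies in a finite set depending only on $K$, $g$ and $p$. Moreover, $|h|\leq4g^2[K:\Q]$.

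If $h\neq0$, then $\alpha^\nu-p^{\nu h}$ belongs to a fixed finite set of non-zero algebraic numbers, and it vanishes modulo a prime above $\ell$. This is impossible for large $\ell$.

\medskip
\emph{Case 2: The image contains $\Sp_{2g}(\F_\ell)$.}

The lattice $\End(T_\ell A)$ is the direct sum of the scalars, the skew-adjoint endomorphisms, and the self-adjoint endomorphisms of trace zero. Their reductions are simple modules, except that the third is zero if $g=1$. By Proposition \ref{FL}(a), they satisfy $m_1=m_{-1}$, with respective values $0$, $g(g+1)/2$ and $g(g-1)/2$.

A complex conjugation has two Lagrangian eigenspaces on $M$. Its fixed spaces in the three modules therefore have dimensions $1$, $g^2$ and $g^2-1$. So $h^0(K_v,W)\geq m_1$ at each real place. At each complex place, $h^0(K_v,W)=\dim W\geq2m_1$. Summing over the infinite places shows that $W$ is balanced.
\end{proof}

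\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $p$, and let $\ell_0$ be large enough for Lemma \ref{balanced} and the first sentence of its proof. Let $\WW$ be a set of representatives of the balanced modules unramified outside $S$ and $\ell$. It is finite by Hermite's theorem. Add to $\Sigma$ the places above $p$, $\ell$ and $\infty$, and let $L$ be given by Proposition \ref{field}. This field is totally ramified at a prime outside $S\cup\Sigma$. So $G_K$ and $G_L$ have the same image on every module unramified outside $S$ and $\ell$.

Let $A/L$ be as in the statement, and let $M$ be a module showing that it is residually defined over $K$. By Lemma \ref{balanced}, $\End(M)$ is a sum of members of $\WW$. The representation $T_\ell A$ is crystalline with weights in $[0,1]$ above $\ell$, and unramified outside $S$ and $\ell$. Propositions \ref{reps} and \ref{abvar} then give $(\ast)$.

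To obtain a new field with the same properties, add to $\Sigma$ the primes ramified in the fields already constructed, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Keep $\WW$ and $\Sigma$ from the previous proof. Suppose that $K_m$ has been constructed, that it is split at $\Sigma$ and unramified at $S$, and that $G_{K_m}$ and $G_K$ have the same image on all modules unramified outside $S$ and $\ell$. The members of $\WW$ remain simple and pairwise non-isomorphic over $K_m$. They also remain balanced, since each of the sums in the definition is multiplied by $[K_m:K]$. Apply Proposition \ref{field} over $K_m$, with $n=1$ and the places above $S$ and $\Sigma$. This defines $K_{m+1}$, which has the same three properties.

Let $A/K_{m+1}$ be residually defined over $K$, with module $M$. Lemma \ref{balanced}, applied to $K_{m+1}/K$, shows that $\End(M)$ is a sum of members of $\WW$. By Propositions \ref{reps} and \ref{abvar}, $A$ descends to some $A_0/K_m$ with good reduction outside $S$. The $G_{K_m}$-modules $A_0[\ell]^{\mathrm{ss}}$ and $M$ agree on $G_{K_{m+1}}$, and both are unramified at a prime which is totally ramified in $K_{m+1}/K_m$. So they are isomorphic, and $(\ast)$ follows by induction on $m$.

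An abelian scheme over the $S$-integers of $\bigcup_m K_m$, together with an identification of its generic $\ell$-torsion with $M$, is defined at some finite level. The last assertion therefore follows from $(\ast)$ and the finiteness theorem over $K$ \cite{Fa,Za}.
\end{proof}

In Theorem \ref{thmB}, the places of bad reduction may be required to split in $L$. This is allowed by the next lemma.

\begin{lemma}\label{generic}
Let $B$ be an abelian variety over a finite extension $k$ of $\Q_p$. Then $h^0(k,\End(B[\ell])^*)=0$ for all but finitely many $\ell$.
\end{lemma}

\begin{proof}
We may enlarge $k$ and assume that $B$ is semistable. Let $\kappa$ be the cardinality of the residue field, and let $\phi$ be a Frobenius lift. We use the following facts from \cite[Exp.\ IX]{SGA7}. For $\ell\neq p$, the module $T=T_\ell B$ has a filtration $T^t\subset T^f\subset T$ with free graded pieces. On these pieces, the characteristic polynomials of $\phi$ are integral and independent of $\ell$, and their roots have absolute values $\kappa$, $\kappa^{1/2}$ and $1$ respectively. Let $\iota$ be an element of inertia which generates its maximal pro-$\ell$ quotient. Then $\iota-1$ kills $T^f$, and it induces an isomorphism $T/T^f\to T^t$ for large $\ell$.

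For large $\ell$, these three polynomials decompose $M=B[\ell]$ as $M_2\oplus M_1\oplus M_0$. The map $\iota-1$ kills $M_2$ and is injective on $M_0$. An invariant of $\End(M)^*$ is an endomorphism $u$ of $M$ which commutes with inertia and satisfies $u\phi=\kappa\phi u$. Comparing eigenvalues, we see that for large $\ell$ it kills $M_1\oplus M_0$ and maps $M_2$ into $M_0$. On $M_2$, we have $(\iota-1)u=u(\iota-1)=0$. Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose a finite set $S'$ of finite places such that $X$ has a proper model over $\OO_{K,S'}$ to which $\mathcal A$ extends. By properness, the fibre of $\mathcal A$ at any point of $X$ over a number field has good reduction outside $S'$.

By \cite{Fa}, there are finitely many polarized abelian varieties over $K$, of the relevant dimension and degree, with good reduction outside $S'$. Let $Z$ be the set of closed points of $X$ whose fibre is geometrically isomorphic to one of them. The classifying map has finite fibres, so $Z$ is finite.

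Put $M=\mathcal A_x[\ell]$, and let $\ell$ be large. Then $M$ is semisimple \cite{Za}. By Lemma \ref{balanced} with $L=K$, the set $\WW$ of simple constituents of $\End(M)$ consists of balanced modules. By Lemma \ref{generic}, $h^0(K_v,\End(M)^*)=0$ for $v\in S'$.

Given $n$ and $\Sigma$, enlarge $\Sigma$ so that it contains $S'$, the places above $\ell$ and $\infty$, and the places which ramify in the residue fields of the points of $X_\ell$ above $Z$. Let $L$ be given by Proposition \ref{field} with $S=\emptyset$.

Let $y\in X_\ell(L)$, and let $A$ be the corresponding fibre of $\mathcal A$, so that $A[\ell]\simeq M_{|G_L}$. By Propositions \ref{reps} and \ref{abvar}, the polarized abelian variety $A$ descends to $K$, with good reduction outside $S'$. So $y$ lies above $Z$, and its residue field is unramified outside $\Sigma$. This residue field is contained in $L$, which is totally ramified at a prime outside $\Sigma$. Hence $y\in X_\ell(K)$. Enlarging $\Sigma$ produces infinitely many such fields $L$.
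\end{proof}

\section{Examples and limitations}\label{sect-ex}

We first spell out the answer to Question \ref{qn}. Let $M$ be a $G_K$-module of dimension $2g$ with a Galois-equivariant symplectic pairing to $\mu_\ell$. Let $\mathcal A_g(M)$ be the fine moduli space over $K$ of principally polarized abelian varieties $A$ with a symplectic isomorphism $M\simeq A[\ell]$.

\begin{corollary}
Let $K$ be totally imaginary, and let $L$ be one of the fields constructed in the proof of Theorem \ref{thmA}. For every such $M$ unramified outside $S$ and $\ell$, every point of $\mathcal A_g(M)(L)$ whose abelian variety has good reduction outside $S$ is defined over $K$.
\end{corollary}

\begin{proof}
The abelian variety and its polarization descend by Proposition \ref{abvar}. The level structure is $G_L$-equivariant. Inertia at a prime ramified in $L$ acts trivially on both $M$ and $A_0[\ell]$, so the level structure is $G_K$-equivariant.
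\end{proof}

\begin{corollary}\label{shimura}
Let $X$ be a geometrically connected component of a projective Shimura variety of Hodge type, of sufficiently small level. Let $K$ be a totally imaginary number field over which $X$ and its universal abelian scheme are defined, with $X(K)\neq\emptyset$. For all large $\ell$, there is a geometrically connected finite \'etale cover $Y\to X$ with $Y(K)\neq\emptyset$ which is $\ell$-diophantine-stable.

If $X(\mathbb C)$ is uniformized by an irreducible lattice in a group of real rank at least $2$, then no connected finite \'etale cover of $Y_{\overline K}$ has a non-constant map to an abelian variety.
\end{corollary}

\begin{proof}
The map from $X$ to the Siegel modular variety is finite, so Theorem \ref{thmB} applies to any $x\in X(K)$. Take for $Y$ the connected component of $X_\ell$ through the point $(x,\mathrm{id})$. Under the second hypothesis, the finite index subgroups of the lattice have finite abelianization by Margulis' normal subgroup theorem \cite{Ma}. So every finite \'etale cover has first Betti number zero.
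\end{proof}

For example, the second hypothesis holds for the unitary Shimura varieties attached to a Hermitian space over a CM field of degree at least $4$, with signature $(2,2)$ at one infinite place and definite at the others.

\begin{remark}
The condition on $A[\ell]$ cannot be removed from $(\ast)$. The twisting argument in the introduction of \cite{SV} shows this. Suppose that $S$ contains the places above $2$, and that $A/K$ has good reduction outside $S$ and geometric endomorphism ring $\Z$. Let $L/K$ be a Galois extension of odd degree greater than $1$. Comparing ranks and taking norms, we find a unit $u\in\OO_L^\times$ outside $K^\times L^{\times2}$. The quadratic twist of $A_L$ by $u$ has good reduction outside $S$, and it does not descend to $K$. We do not know whether, for suitable $L$, every $g$-dimensional abelian variety over $L$ with good reduction outside $S$ is geometrically isomorphic to its conjugates over $K$.
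\end{remark}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
\bibitem{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.
\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, Elliptic curves, modular forms and Fermat's last theorem, 2nd ed., International Press, 1997, 2--140.
\bibitem{FKP} N. Fakhruddin, C. Khare and S. Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021), 3505--3599.
\bibitem{Fa} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.
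\bibitem{FN} M. Fischer and A. C. Nordentoft, \emph{Diophantine rank stability and non-vanishing of $L$-functions}, arXiv:2606.31646.
\bibitem{FL} J.-M. Fontaine and G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 547--608.
\bibitem{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I} (SGA 7 I), Lecture Notes in Math. 288, Springer, 1972.
\bibitem{Gu} R. Guralnick, \emph{Small representations are completely reducible}, J. Algebra \textbf{220} (1999), 531--541.
\bibitem{HR} S. Hamblen and R. Ramakrishna, \emph{Deformations of certain reducible Galois representations, II}, Amer. J. Math. \textbf{130} (2008), 913--944.
\bibitem{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005), 709--734.
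\bibitem{Lim} M. F. Lim, \emph{On Iwasawa theory of abelian varieties over $\Z_p^2$-extension with applications to Diophantine stability and integrally Diophantine extensions}, arXiv:2604.05739.
\bibitem{Ma} G. A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.
\bibitem{MR04} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 799.
\bibitem{MR18} B. Mazur and K. Rubin, \emph{Diophantine stability}, with an appendix by M. Larsen, Amer. J. Math. \textbf{140} (2018), 571--616.
\bibitem{Oz} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.
\bibitem{SV} S. Siksek and R. Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}, arXiv:2302.02514.
\bibitem{VV} B. Viray and I. Vogt, \emph{Likely and unlikely ramification of algebraic points on curves}, arXiv:2610.17262.
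\bibitem{Za} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985), 309--321.
\end{thebibliography}
}

\end{document}
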